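\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{Large projective spaces, minimal rational curves and the Ein--Sato theorem for ample line bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a complex projective $n$-fold with an ample line bundle $L$ is a projective bundle as soon as it contains a projective space of dimension greater than $n/2$ which is linear for $L$ and has globally generated normal bundle. This was known for very ample $L$. We also prove a birational version which needs no polarization. The main tools are a Chern class inequality for globally generated bundles of small rank, the space of minimal rational curves through a point, and the relative hard Lefschetz theorem.
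\end{abstract}

\tableofcontents

\section{Introduction}

Ein \cite[Theorem 1.7]{ein} proved that a smooth $n$-fold $X\subset\PP^M$ which contains a linear space $\Pi$ of dimension $d>n/2$ with trivial normal bundle is a $\PP^d$-bundle. Sato \cite{sato} showed that $X$ is still a projective bundle, possibly with larger fibres, if it is swept out by linear spaces of dimension $d>n/2$. Novelli and Occhetta \cite{novelli-occhetta} worked with a single $\Pi$ whose normal bundle $N$ is nef. These results rest on the inclusion
\begin{equation}\label{inclusion}
N\subset\calO_\Pi(1)^{M-d}
\end{equation}
given by the embedding. It makes a nef $N$ uniform, and uniform bundles of rank less than $d$ on $\PP^d$ split.

The statements make sense for any \emph{polarized manifold} $(X,L)$, that is, for a smooth complex projective variety with an ample line bundle. We call a subvariety $\Pi\subset X$ a \emph{linear $\PP^d$} if $(\Pi,L|_\Pi)\cong(\PP^d,\calO(1))$. Beltrametti, Sommese and Wi\'sniewski \cite{bsw} studied manifolds with many lines in this setting and related them to the contractions of adjunction theory. The problem is whether ampleness is enough to obtain a projective bundle. An ample $L$ need not have any sections, so \eqref{inclusion} is not available and there is no reason in advance for $N$ to be uniform.

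Our main result shows that ampleness is enough when $N$ is globally generated.

\begin{theorem}\label{mainbundle}
Let $(X,L)$ be a polarized manifold of dimension $n$. Suppose that $X$ contains a linear $\PP^d$, denoted $\Pi$, with $2d>n$ and with globally generated normal bundle $N$. Put $c=c_1(N)$ and $e=d+c$. Then
$$(X,L)\cong(\PP_Y(E),\calO(1))$$
for an ample bundle $E$ of rank $e+1$ on a smooth projective variety $Y$. Moreover $\Pi$ lies in a fibre and $N\cong\calO(1)^c\oplus\calO^{n-e}$.
\end{theorem}

For $c=0$ this is essentially the range $n\geq 2\dim Y+1$ of the scroll conjecture of Beltrametti and Sommese \cite[Conjecture 14.1.10]{beltrametti-sommese}, on which see also \cite{horing-novelli}. For $c>0$ there is an earlier difficulty: the fibres $\PP^e$ are not given, and have to be constructed from an unknown bundle $N$.

That construction does not use the polarization. Recall that a component of the space of rational curves on $X$ is a \emph{minimal family} if its members through a general point form a non-empty proper family.

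\begin{theorem}\label{mainbirational}
Let $X$ be a smooth complex projective $n$-fold, and let $\Pi\cong\PP^d$ be a subvariety with $2d>n$ and with globally generated normal bundle $N$. Suppose that the lines of $\Pi$ belong to a minimal family, and put $e=d+c_1(N)$. Then there are a dense open subset $X^\circ\subset X$ and a smooth projective morphism $X^\circ\to S^\circ$ with fibres $\PP^e$. One of the fibres contains a deformation of $\Pi$ as a linear subspace.
\end{theorem}

This gives a characterization of projective space.

\begin{corollary}\label{maincor}
If in Theorem~\ref{mainbirational} the Picard number of $X$ is one, then $X\cong\PP^n$.
\end{corollary}

The replacement for \eqref{inclusion} is a numerical statement. We identify Chern classes on $\PP^d$ with integers.

\begin{theorem}\label{mainchern}
Let $N$ be a globally generated bundle of rank $r$ on $\PP^d$ with $c_1(N)<r<d$. Then
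$$c_1(N)^2-2c_2(N)\geq c_1(N).$$
\end{theorem}

We prove it by finding a section of $N$ which vanishes on a Fano manifold of dimension at least two, and applying Bogomolov's inequality there. The left hand side also governs the canonical class of the space of minimal rational curves through a general point of $X$. The inequality is exactly what is needed to force a component of that space to be a projective space.

We should say what is not proved. The normal bundle of a general member of a sweeping family of linear spaces is a priori only generically generated. Under this weaker hypothesis we obtain a projective bundle when $|L|$ defines a generically finite rational map (Proposition~\ref{sweeping}), but not for every ample $L$.

The paper is arranged as follows. In Section~\ref{bundles} we prove Theorem~\ref{mainchern}. In Section~\ref{curves} we construct the spaces $\PP^e$ and show that they are embedded and disjoint, which gives Theorem~\ref{mainbirational} and Corollary~\ref{maincor}. In Section~\ref{fibres} we extend the fibration to $X$ and show that its fibres do not jump, which gives Theorem~\ref{mainbundle}. In Section~\ref{further} we discuss the hypotheses.

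Throughout, cohomology has rational coefficients, $\PP(E)$ is the bundle of one-dimensional quotients of $E$, and $|V|$ is the space of lines in a vector space $V$.

\section{Globally generated bundles of small rank}\label{bundles}

Let $N$ be a globally generated bundle of rank $r$ on $\Pi=\PP^d$, and let $h$ be the hyperplane class. We write
$$c=c_1(N),\qquad p=c_1(N)^2-2c_2(N),$$
so that $2\ch_2(N)=ph^2$. If $c=0$ then $N$ is trivial and $p=0$. We therefore assume in this section that $0<c<r<d$.

\subsection{A Fano zero locus}

A general section of $N$ may have no zeros. We take instead a section which is general among those that do.

\begin{lemma}\label{zerolocus}
There are a smooth connected subvariety $Z\subset\Pi$ of dimension at least two, an integer $\ep$, and an exact sequence
\begin{equation}\label{excess}
0\to N_{Z/\Pi}\to N|_Z\to\calO_Z^{\ep}\to0.
\end{equation}
In particular $-K_Z=(d+1-c)h$ is ample.
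\end{lemma}

\begin{proof}
Let $V=H^0(\Pi,N)$. Since $N$ is not trivial, $\dim V>r$. The incidence variety
$$I=\{(x,[s])\in\Pi\times|V| : s(x)=0\}$$
is a projective bundle over $\Pi$ of dimension $d+\dim|V|-r$. It is the transversal zero locus of the tautological section of $N\boxtimes\calO(1)$. On $I$ we therefore have
\begin{equation}\label{tangentI}
0\to T_I\to T_\Pi\oplus T_{|V|}\to N\boxtimes\calO(1)\to0.
\end{equation}

Let $\Sigma\subset|V|$ be the image of $I$ and let $\ep\geq0$ be its codimension. Take a general point $[s]\in\Sigma$ and a connected component $Z\subset\Pi$ of the fibre of $I$ over it. By generic smoothness $Z$ is smooth of dimension $d-r+\ep\geq1$. Also, at every point of $Z$ the image of $T_I$ in $T_{[s]}|V|$ is the fixed subspace $T_{[s]}\Sigma$. By \eqref{tangentI} the map $T_\Pi|_Z\to N|_Z$ then has kernel $T_Z$ and cokernel $(T_{[s]}|V|/T_{[s]}\Sigma)\otimes\calO_Z$. This is \eqref{excess}, and adjunction gives the formula for $K_Z$.

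By the Euler sequence $N_{Z/\Pi}(-1)$ is globally generated. Its first Chern class is $(c-r+\ep)h$, so $\ep\geq r-c\geq1$. Hence $\dim Z\geq2$.
\end{proof}

\subsection{The Chern class inequality}

We use two known results. The first is Bogomolov's inequality \cite[Theorem 7.3.1]{huybrechts-lehn}. If $G$ is a torsion-free slope semistable sheaf of rank $k$ on a polarized manifold $(Z,h)$ of dimension $z\geq2$, then
$$2\ch_2(G)h^{z-2}\leq \tfrac1k\,c_1(G)^2h^{z-2}.$$
The second is that if $-K_Z$ is nef, then every torsion-free quotient of $T_Z$ has non-negative degree \cite{ou}. In our case $-K_Z$ is a positive multiple of $h$, so this also follows from Yau's theorem, which provides a K\"ahler metric of positive Ricci curvature in the class $h$.

\begin{proof}[Proof of Theorem~\ref{mainchern}]
Take $Z$ as in Lemma~\ref{zerolocus} and put $z=\dim Z$. Let $G$ be the kernel of the surjection $\calO_Z(1)^{d+1}\to N_{Z/\Pi}$. It is an extension of $T_Z$ by $\calO_Z$. By \eqref{excess},
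\begin{equation}\label{chG}
c_1(G)=(d+1-c)h,\qquad 2\ch_2(G)=(d+1-p)h^2.
\end{equation}

Let $G_i$ be the Harder--Narasimhan factors of $G$, with ranks $k_i$ and normalized slopes
$$\mu_i=\frac{c_1(G_i)h^{z-1}}{k_i\,h^z}.$$
Since $G\subset\calO_Z(1)^{d+1}$ we have $\mu_i\leq1$. Since torsion-free quotients of $\calO_Z$ and $T_Z$ have non-negative degree we have $\mu_i\geq0$. Bogomolov's inequality and the Hodge index theorem now give
$$2\ch_2(G_i)h^{z-2}\leq\tfrac1{k_i}c_1(G_i)^2h^{z-2}\leq k_i\mu_i^2h^z\leq k_i\mu_ih^z=c_1(G_i)h^{z-1}.$$
Summing over $i$ and using \eqref{chG}, we get $d+1-p\leq d+1-c$.
\end{proof}

\begin{remark}
Neither inequality in $c<r<d$ can be relaxed. The bundle $T_{\PP^d}(-1)$ with $d\geq 2$ has $r=d$, $c=1$ and $p=-1$. For odd $d\geq3$, the null-correlation bundle twisted by $\calO(1)$ has $c=r=d-1$ and $p=c-2$.
\end{remark}

\section{Minimal rational curves}\label{curves}

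\subsection{Curves through a general point}

Let $\calK$ be a minimal family on a smooth projective $n$-fold $X$. Write $e+1$ for the anticanonical degree of its members, and let $x\in X$ be general. Denote by $\calK_x$ the space of pointed maps $(\PP^1,0)\to(X,x)$ in the family, modulo automorphisms of $(\PP^1,0)$. We recall the following facts.

\begin{enumerate}
\item All these maps are free, and $\calK_x$ is smooth and projective of pure dimension $e-1$ \cite[II.1--II.3]{kollar}. Its tangent space at $f$ is
\begin{equation}\label{tangentK}
H^0(f^*T_X(-0))/H^0(T_{\PP^1}(-0)).
\end{equation}
\item Every such $f$ is an immersion at $0$, and the tangent map $\tau:\calK_x\to|T_xX|$ is finite \cite[Theorems 3.3 and 3.4]{kebekus}. In particular $e\leq n$. The cotangent line at the marked point is the ample line bundle $\psi=\tau^*\calO(1)$.
\item The map $\tau$ is birational onto its image \cite[Theorem 1]{hwang-mok}.
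\end{enumerate}

We also need Fujita's theorem \cite[Theorem 1]{fujita}: if $(W,\psi)$ is a polarized manifold of dimension $k$ and $K_W+k\psi$ is not nef, then $(W,\psi)\cong(\PP^k,\calO(1))$.

Suppose now that $x$ lies on a subvariety $\Pi\cong\PP^d$, with $d\geq2$, whose lines through $x$ belong to $\calK$. Let $N$ be its normal bundle, of rank $r=n-d$, and define $c$ and $p$ as in Section~\ref{bundles}. Then $e=d+c$, so $c\leq r$. The lines of $\Pi$ through $x$ form a subvariety $\Lambda\cong\PP^{d-1}$ of $\calK_x$, which $\tau$ embeds linearly. Let $W$ be the connected component of $\calK_x$ containing $\Lambda$.

\begin{proposition}\label{linear}
If $p\geq c$ or $c=r$, then $W\cong\PP^{e-1}$ and $\tau|_W$ is a linear embedding.
\end{proposition}

\begin{proof}
If $c=r$ then $\tau:W\to|T_xX|$ is finite and birational, hence an isomorphism.

Assume that $p\geq c$. Let $q:\widetilde\Pi\to\Lambda$ be the blow-up of $\Pi$ at $x$, viewed as a $\PP^1$-bundle, and let $\sigma$ be the exceptional section. On each line through $x$ the bundle $N$ is a quotient of $T_X$, hence nef. So $R^1q_*N(-\sigma)=0$, and $A=q_*N(-\sigma)$ is locally free of rank $c$. Comparing \eqref{tangentK} for $\Pi$ and for $X$ gives
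$$0\to T_\Lambda\to T_W|_\Lambda\to A\to0.$$

A line $\lambda\subset\Lambda$ corresponds to a plane $\PP^2\subset\Pi$ through $x$. Riemann--Roch on this plane gives
$$\deg A|_\lambda+c=\chi(\lambda,A)=\chi(\PP^2,N)-r=\frac{3c+p}{2}.$$
Thus
\begin{equation}\label{degA}
\deg A|_\lambda=\frac{c+p}{2},
\end{equation}
and so $-K_W\cdot\lambda\geq d+c=\dim W+1$. Since $\psi\cdot\lambda=1$, Fujita's theorem gives $(W,\psi)\cong(\PP^{e-1},\calO(1))$. As $\tau$ is a morphism with $\tau^*\calO(1)=\psi$, it is a linear embedding on $W$.
\end{proof}

\begin{remark}
Formula \eqref{degA} is an instance of the known relation between $c_1(\calK_x)$ and $\ch_2(X)$, for which see \cite{araujo-castravet}.
\end{remark}

\subsection{Projective spaces with trivial normal bundle}

The next two lemmas follow the study of linear varieties of minimal rational tangents by Araujo \cite{araujo} and Hwang \cite{hwang}. We include proofs of the statements we need.

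\begin{lemma}\label{immersion}
Suppose that $W\cong\PP^{e-1}$ and that $\tau|_W$ is a linear embedding. Then there is an immersion $\nu:\PP^e\to X$ with trivial normal bundle which maps a linear subspace onto $\Pi$.
\end{lemma}

\begin{proof}
The universal curve $\calU\to W$ is a $\PP^1$-bundle with a section whose normal bundle is $\psi^{-1}=\calO(-1)$. Since $H^1(W,\calO(1))=0$, it is the blow-up of $\PP^e$ at a point $o$. The evaluation map contracts the section, so it descends to a morphism $\nu:\PP^e\to X$. The cone over $\Lambda$ is a linear subspace mapped onto $\Pi$. The derivative $d\nu_o$ is injective by fact 2.

Let $f$ be the restriction of $\nu$ to a line through $o$. In terms of \eqref{tangentK}, the derivative of $\tau$ kills the sections which vanish twice at $0$. As $\tau$ is an immersion, we get $h^0(f^*T_X(-2))=1$. Since $f^*T_X$ is nef of degree $e+1$, it follows that
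$$f^*T_X\cong\calO(2)\oplus\calO(1)^{e-1}\oplus\calO^{n-e}.$$
On this line $d\nu$ maps $T_{\PP^e}\cong\calO(2)\oplus\calO(1)^{e-1}$ into the positive part of $f^*T_X$. The two bundles have the same rank and degree, and the map is injective at $o$, so it is an isomorphism.

Hence $\nu$ is an immersion whose normal bundle is trivial on every line through $o$. Such a bundle is trivial \cite[Theorem I.3.2.1]{oss}.
\end{proof}

\begin{lemma}\label{disjoint}
Let $\nu:\PP^e\to X$ be an immersion with trivial normal bundle, and suppose that $2e>n$. Then $\nu$ is an embedding. Its image is a fibre of a smooth projective morphism $X^\circ\to S^\circ$ with fibres $\PP^e$, where $X^\circ\subset X$ is open and $S^\circ$ is quasi-projective.
\end{lemma}

\begin{proof}
Since $H^1(\nu^*T_X)=0$, the deformations of $\nu$ are unobstructed. We can therefore extend $\nu$ to a family $(\nu_s)_{s\in S}$, over a smooth irreducible base of dimension $n-e$, such that $\PP^e\times S\to X$ is \'etale along $\nu$. After shrinking $S$ it is \'etale everywhere.

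Fix $t\in S$ and consider
$$T=\{(a,b,s)\in\PP^e\times\PP^e\times S:\nu_t(a)=\nu_s(b)\}.$$
This fibre product is proper over $S$ and \'etale over the first factor $\PP^e$. So it is smooth of pure dimension $e$, and its tangent bundle is ample on every complete curve.

Let $T_0$ be a connected component of $T$. Since $e>\dim S$, the fibres of $T_0\to S$ have positive dimension. If this map were not constant, a general fibre would have trivial normal bundle of positive rank. That is impossible for a quotient of an ample bundle. So $T_0$ lies over a single point $s$. It is then complete and \'etale over both copies of $\PP^e$, and hence it is the graph of an automorphism $\alpha$ with $\nu_t=\nu_s\circ\alpha$.

It follows that any two of the images $\nu_s(\PP^e)$ are equal or disjoint. Suppose that $s=t$. The graph of $\alpha$ meets the diagonal, because every automorphism of $\PP^e$ has a fixed point. Both are connected components of $T$, so $\alpha$ is the identity. Thus $\nu_t$ is injective, and hence an embedding.

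The images are now submanifolds with trivial normal bundle, and they form a smooth open subset $S^\circ$ of the Hilbert scheme. The universal family over $S^\circ$ maps to $X$ by an injective \'etale morphism, that is, by an open immersion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainbirational} and Corollary~\ref{maincor}]
We may assume that $d<n$, so that $d\geq2$. The lines of $\Pi$ are free, so they lie in a unique family $\calK$, which is minimal by hypothesis. By fact 2 we have $c\leq r<d$.

Griffiths' vanishing theorem \cite[\S7.3]{lazarsfeld} says that $K_\Pi\otimes N\otimes\det N\otimes M$ has no higher cohomology when $N$ is globally generated and $M$ is ample. Taking $M=\calO(d+1-c)$ gives $H^1(\Pi,N)=0$. Hence $\Pi$ is unobstructed, and since $N$ is globally generated its deformations dominate $X$. We replace $\Pi$ by a deformation through a general point $x$ whose normal bundle is still globally generated.

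Either $c=r$, or $p\geq c$ by Theorem~\ref{mainchern}. Proposition~\ref{linear} and Lemmas~\ref{immersion} and~\ref{disjoint} now prove the theorem.

If $\dim S^\circ>0$, take a non-zero effective divisor on $S^\circ$. The closure of its preimage in $X$ is disjoint from a general fibre, so it is not ample. This cannot happen if the Picard number is one, which proves the corollary.
\end{proof}

\section{The bundle structure}\label{fibres}

\subsection{Limits of the fibres}

We use the following form of Fujita's criterion \cite[Lemma 2.12]{fujita}; see \cite[Proposition 4.10]{araujo-druel} and \cite[\S3]{horing-novelli}.

\begin{proposition}\label{criterion}
Let $\pi:P\to S$ be an equidimensional projective surjection of normal varieties, and let $L$ be a $\pi$-ample line bundle. If the general polarized fibre is $(\PP^e,\calO(1))$, then $\pi_*L$ is locally free and $(P,L)\cong(\PP(\pi_*L),\calO(1))$.
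\end{proposition}

Let $(X,L)$ be a polarized manifold, and suppose that a dense open subset of $X$ is smoothly fibred by linear $\PP^e$'s. Let $S$ be the normalization of the closure of this family in the Chow variety. We apply Proposition~\ref{criterion} to the normalized universal cycle and obtain
\begin{equation}\label{model}
S\xleftarrow{\ \pi\ }\PP(E)\xrightarrow{\ \mu\ }X,\qquad\mu^*L=\calO(1),
\end{equation}
with $\mu$ birational. The cycles have $L$-degree one, so they are reduced and irreducible. Hence only finitely many fibres of $\pi$ can have the same image in $X$.

\begin{lemma}\label{contraction}
If $2e>n$, then the fibration extends to a morphism $\varphi:X\to Y$ with connected fibres onto a normal projective variety. The divisor $K_X+(e+1)L$ is numerically trivial on the fibres of $\varphi$.
\end{lemma}

\begin{proof}
Let $\ell$ be a line in a fibre, so that $(K_X+(e+1)L)\cdot\ell=0$. The least $t$ for which $K_X+tL$ is nef is then at least $e+1$. By the cone theorem there is an extremal ray $R$ on which $K_X+tL$ vanishes. Let $\varphi$ be its contraction.

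Every rational curve in $R$ has anticanonical degree at least $e+1$. By the Ionescu--Wi\'sniewski inequality \cite[Theorem 1.1]{wisniewski}, the components of the non-trivial fibres of $\varphi$ have dimension at least $e$. Such a component meets $\mu(\pi^{-1}(s))$ for some $s$. As $X$ is smooth and $2e>n$, the intersection contains a curve. All curves in $\mu(\pi^{-1}(s))$ are numerically proportional to $\ell$, so $\ell$ spans $R$.

Take two distinct fibres of the given fibration. A suitable divisor on its base gives an effective divisor on $X$ which contains one of them and misses the other. This divisor has degree zero on $R$, so it is a union of fibres of $\varphi$. Thus $\varphi$ separates the given fibres. Each of them is therefore open and closed in a fibre of $\varphi$, and so is equal to it.
\end{proof}

\subsection{The fibres do not jump}

We need two consequences of the decomposition theorem and the relative hard Lefschetz theorem \cite{bbd,decataldo-migliorini}. Let $Y$ be a variety of dimension $m$, let $V$ be a small conical neighbourhood of a point $y$, and put $V^\circ=V\setminus\{y\}$.

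\begin{itemize}
\item[(A)] Let $\varphi:X\to Y$ be projective, with $X$ smooth of dimension $n$, and let $L$ be ample. Put $U=\varphi^{-1}(V)$ and $U^\circ=\varphi^{-1}(V^\circ)$, and let $J^k$ be the kernel of $H^k(U)\to H^k(U^\circ)$. Then $L^i:J^{n-i}\to J^{n+i}$ is an isomorphism for all $i\geq0$.
\item[(B)] If $V'\to V$ is a projective resolution which is an isomorphism over $V^\circ$, then $H^k(V')\to H^k(V^\circ)$ is zero for $k\geq m$.
\end{itemize}

For (A), note that $J^*$ is the image of the map from the costalk to the stalk of $R\varphi_*\Q$ at $y$. This map is an isomorphism on the summands supported at $y$ and is zero on all other simple summands. So $J^{n+i}$ is the part of the $i$-th perverse cohomology sheaf of $R\varphi_*\Q[n]$ supported at $y$, and relative hard Lefschetz applies. For (B), the map factors through $IH^k(V)$, which vanishes for $k\geq m$.

\begin{proposition}\label{nojump}
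Let $(X,L)$ be a polarized manifold and $\varphi:X\to Y$ a morphism with connected fibres onto a normal projective variety of dimension $m$. Suppose that the general fibre is a linear $\PP^e$ with $e>m$, and that $K_X+(e+1)L$ is numerically trivial on all fibres. Then $\varphi$ is equidimensional.
\end{proposition}

The idea is that the limits of the general fibre inside a larger fibre must overlap. The overlaps control cohomology classes of low degree, and (A) and (B) express a high power of $L$ through such classes. Linear spaces are used in a related way to control cycles of small dimension in \cite{elv}.

\begin{proof}
Suppose that the set of points with fibre dimension greater than $e$ is not empty. It has codimension at least two. Cutting $Y$ by general very ample divisors preserves the hypotheses, so we may assume that this set is finite and non-empty. Let $Y^\circ$ be its complement, and put $n=e+m$. By Proposition~\ref{criterion}, $\varphi$ is a $\PP^e$-bundle over $Y^\circ$, so $Y^\circ$ is smooth.

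Form the diagram \eqref{model}. The map $\varphi\circ\mu$ factors through a birational morphism $S\to Y$. Both this morphism and $\mu$ are isomorphisms over $Y^\circ$.

\medskip\noindent\emph{Step 1: an exceptional family.}
Suppose that $\mu$ is an isomorphism. Then $S$ is smooth, $E$ is ample, and $S\to Y$ contracts some curves. On all contracted curves $K_S+\det E$ has degree zero, since its pull-back is $K_X+(e+1)L$. The cone theorem gives a contracted rational curve $C$ with $-K_S\cdot C\leq m+1$. But $\det E\cdot C\geq e+1>m+1$, a contradiction.

So $\mu$ is not an isomorphism. As $X$ is smooth, $\mu$ contracts a prime divisor. This divisor lies over $S\setminus Y^\circ$, so it is $\pi^{-1}(D_0)$ for a prime divisor $D_0\subset S$ lying over a point $y\in Y$. Let $D\to D_0$ be a resolution. By pull-back we obtain a $\PP^e$-bundle and a morphism
$$\pi:P\to D,\qquad g:P\to\varphi^{-1}(y)\subset X.$$
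Here $\dim D=m-1$ and $\dim P=n-1$. The general fibre of $g$ over its image has dimension $a\geq1$. The map $g$ is finite on the fibres of $\pi$, and so $\pi$ is finite on the fibres of $g$.

\medskip\noindent\emph{Step 2: the members meeting a given one.}
Let $P\to F'$ be the Stein factorization of $g$, and let $T$ be the component of $P\times_{F'}P$ dominating $F'$. It has dimension $n-1+a$. Its image $R\subset D\times D$ dominates both factors. Write $\dim R=m-1+b$.

For a general fibre $B$ of $P\to F'$, the variety $R$ contains $\pi(B)\times\pi(B)$. Hence $b\geq a\geq1$. The general fibre of $T\to R$ has dimension
$$\kappa=e+a-b\leq e.$$

Choose a general point $(t_0,t_1)\in R$. Let $D_1\subset D$ be a component through $t_1$ of the fibre of $R$ over $t_0$, so that $\dim D_1=b$. Put
$$F=g(\pi^{-1}(D_1)),\qquad w=\dim F.$$
As $t_1$ is general in $D$, the map $D_1\to S$ is not constant. So the fibres over $D_1$ have infinitely many distinct images, and $w>e$. Also $\pi^{-1}(t_1)$ meets the open set where $g$ has fibre dimension $a$, so $w\geq e+b-a=2e-\kappa$. Since $e>m$ we obtain
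\begin{equation}\label{range}
2w>n,\qquad 1\leq n-w\leq\kappa.
\end{equation}

Let $\widetilde D_1\to D_1$ be a resolution and put $P_1=P\times_D\widetilde D_1$. Since $P_1$ surjects onto $F$,
\begin{equation}\label{nonzero}
L^w\neq0\quad\text{in }H^{2w}(P_1).
\end{equation}

\medskip\noindent\emph{Step 3: classes of low degree.}
Let $V$, $U$ and $J^*$ be as in (A) for the point $y$. We claim that if $1\leq j\leq\kappa$ and $\beta\in H^{2j}(U)$ vanishes on a general fibre of $\varphi$, then $\beta$ pulls back to zero on $P_1$.

By \eqref{model} every fibre of $P\to D$ deforms to a general fibre of $\varphi$ inside $U$. So $\beta$ vanishes on every fibre of $P\to D$. By the Leray--Hirsch theorem its pull-back to $P_1$ has the form
$$\sum_{i=1}^j\alpha_iL^{j-i},\qquad\alpha_i\in H^{2i}(\widetilde D_1).$$

Choose a component of the preimage of $\{t_0\}\times D_1$ in $T$ which dominates $D_1$ with relative dimension $\kappa$. Let $T_1$ be a resolution of it on which the second projection lifts to a morphism $T_1\to P_1$. Write $u:T_1\to\widetilde D_1$ for the induced map. The fibres of $T\to R$ are finite over $X$, so $u_*(L^\kappa)$ is a positive number.

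The two projections $T\to P$ agree after composition with $g$, and the first sends $T_1$ into $\pi^{-1}(t_0)$. Therefore
$$\sum_{i=1}^ju^*(\alpha_i)L^{j-i}=0\quad\text{on }T_1.$$
Suppose that some $\alpha_i$ is non-zero, and take the least such $i$. Multiply the relation by $L^{\kappa-j+i}$ and apply $u_*$. The later terms contain powers of $L$ below $\kappa$, so they push forward to zero. We are left with $u_*(L^\kappa)\alpha_i=0$. This contradiction proves the claim.

\medskip\noindent\emph{Step 4: the class $L^w$.}
Over $Y^\circ$ the projective bundle relation gives
$$L^w=\sum_{j=w-e}^{w}\varphi^*(\theta_j)L^{w-j},$$
where $\theta_j$ is a polynomial of weighted degree $j$ in the Chern classes of $E$. The classes $\theta_j$ extend to a resolution of $S$. By (B) they vanish on $V^\circ$ when $2j\geq m$.

For the remaining indices, which satisfy $w-e\leq j<m/2$, we have by \eqref{range}
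$$1\leq j<m-j\leq m+e-w=n-w\leq\kappa.$$
For these $j$, extend the algebraic class $\varphi^*(\theta_j)$ to a class $\beta_j\in H^{2j}(X)$ by taking the closure of a representing cycle. Each $\beta_j$ vanishes on a general fibre.

The class $L^w-\sum_j\beta_jL^{w-j}$ vanishes on $U^\circ$, so it lies in $J^{2w}$. Since $2w>n$, (A) gives a class $\beta\in J^{2(n-w)}$ such that
$$L^w=\sum_{w-e\leq j<m/2}\beta_jL^{w-j}+\beta L^{2w-n}\quad\text{on }U.$$
The class $\beta$ also vanishes on a general fibre. By \eqref{range} and Step 3, every term on the right pulls back to zero on $P_1$. This contradicts \eqref{nonzero}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainbundle}]
The lines of $\Pi$ are free and have $L$-degree one. Their deformations dominate $X$ and cannot break, so they belong to a minimal family. By Theorem~\ref{mainbirational}, an open subset of $X$ is fibred by $\PP^e$'s. These are linear for $L$, because one of them contains a deformation of $\Pi$ as a linear subspace.

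Lemma~\ref{contraction} extends the fibration to $\varphi:X\to Y$, with $\dim Y=n-e<e$. By Propositions~\ref{nojump} and~\ref{criterion} we have $(X,L)\cong(\PP_Y(E),\calO(1))$ with $E=\varphi_*L$. Then $Y$ is smooth and $E$ is ample.

Finally $\dim Y<d$, so $\varphi$ is constant on $\Pi$. Thus $\Pi$ is a linear subspace of a fibre, and $N$ is an extension of $\calO^{n-e}$ by $\calO(1)^c$. It splits because $H^1(\Pi,\calO(1))=0$.
\end{proof}

\section{Further questions}\label{further}

\subsection{Sharpness}

The bound $2d>n$ cannot be weakened. For $d\geq2$, the quadric of dimension $2d$ contains a linear $\PP^d$ with normal bundle $\Omega^1(2)$. The Grassmannian of lines in $\PP^{d+1}$, also of dimension $2d$, contains one with normal bundle $T(-1)$. Both bundles are globally generated and neither variety is a projective bundle. Sato \cite{sato} classified the case $2d=n$ for very ample $L$. Our method does not reach it, because Theorem~\ref{mainchern} fails in rank $d$.

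Minimality is needed in Theorem~\ref{mainbirational}. The bundle $\PP(\calO\oplus\calO(2))$ over $\PP^{n-1}$ has a section with normal bundle $\calO(2)$, for which $d+c>n$. Under the hypotheses of that theorem the open set $X^\circ$ need not be all of $X$, as one sees by blowing up a point of a $\PP^e$-bundle over a base of dimension between $1$ and $e-1$.

\subsection{Sweeping families}

Global generation was used only to move $\Pi$ and to obtain the inequality $p\geq c$. For a sweeping family of linear spaces, this inequality can also be obtained from sections of $L$ near a single point.

\begin{proposition}\label{sweeping}
Let $(X,L)$ be a polarized $n$-fold such that $|L|$ defines a generically finite rational map. Suppose that a linear $\PP^d$ with $2d>n$ passes through a general point of $X$. Then $(X,L)\cong(\PP_Y(E),\calO(1))$ with $Y$ smooth and $E$ of rank at least $d+1$.
\end{proposition}

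\begin{proof}
We may assume that $d<n$. Let $\Pi$ be a linear $\PP^d$ through a general point $x$, and use the notation of Proposition~\ref{linear}. The sections of $L$ generate $1$-jets at $x$. A section whose $1$-jet at $x$ vanishes along $\Pi$ restricts to zero on $\Pi$, since $L|_\Pi=\calO(1)$. The derivatives of such sections give a map $N\to\calO_\Pi(1)^r$ which is an isomorphism at $x$.

So on every line through $x$ the nef bundle $N$ has summands of degree $0$ and $1$ only. Differentiation at $x$ then makes $A\otimes\psi^{-1}$ a subbundle of the trivial bundle $N_x\otimes\calO_\Lambda$.

We now use Tango's argument \cite{tango}. The Chern polynomials of this subbundle and of its quotient have product $1$ in $H^*(\Lambda,\Z)=\Z[h]/(h^d)$. Their degrees add up to at most $r<d$, so both are equal to $1$. Hence $\deg A|_\lambda=c$, and \eqref{degA} gives $p=c$. Proposition~\ref{linear}, Lemmas~\ref{immersion} and~\ref{disjoint}, and Section~\ref{fibres} now apply as before.
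\end{proof}

For an arbitrary ample $L$, the same conclusion would follow from an extension of Theorem~\ref{mainchern} to bundles which are only generically generated by their sections. We do not know whether that extension holds. The incidence variety in Lemma~\ref{zerolocus} may then be singular, and the cokernel in \eqref{excess} need not be trivial.

\end{document}
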